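\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Boot}{\mathcal{B}}
\newcommand{\CSP}{\mathcal{CSP}}
\newcommand{\PS}{\mathcal{S}_2^1}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\FK}{\mathrm{K}_X}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\into}{\rightarrowtail}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\nb}[1]{\widetilde{#1}}
\newcommand{\cl}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

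\title[Purely infinite $C^*$-algebras over the pseudo-circle]{A short proof of the classification of real rank zero, purely infinite $C^*$-algebras over the pseudo-circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arklint, Restorff and Ruiz showed that isomorphisms of ideal-related $\K$-theory lift for real rank zero Kirchberg algebras in the bootstrap class over the pseudo-circle, and that they need not lift for Cuntz--Krieger algebras over the diamond space.
We give short proofs of both results.
For the first, we glue ordinary $\KK$-classes on the simple subquotients, using the universal coefficient theorem of Rosenberg and Schochet in place of homological algebra over the ring of natural transformations.
The argument works for every finite $T_0$-space in which each point is open or closed.
For the second, we write down a $7\times 7$ matrix and reduce modulo $2$.
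\end{abstract}

\maketitle

\section{Introduction}

By the work of E.~Kirchberg and N.C.~Phillips, \cite{Kir94,Phi00}, the $\K$-groups determine a simple, separable, nuclear, purely infinite $C^*$-algebra in the bootstrap class up to stable isomorphism.
If simplicity is relaxed to having a finite primitive ideal space $X$, then a $\KK(X)$-equivalence still yields a stable isomorphism, \cite{Kir00,Gab24}.
The remaining problem is to produce such equivalences from $\K$-theory, and how well this can be done varies with $X$.

The natural invariant is ideal-related $\K$-theory, which records the six-term sequences of all extensions of subquotients.
It is called strongly complete for a class of algebras if each of its isomorphisms comes from an isomorphism of algebras.
For real rank zero and at most four primitive ideals, the last two cases were settled by S.~Arklint, G.~Restorff and E.~Ruiz in \cite{ARR16}.
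They are the diamond space $\CSP$ and the pseudo-circle $\PS$, given by the graphs
\[
\vcenter{\xymatrix{4\ar[r]\ar[d] & 2\ar[d]\\ 3\ar[r] & 1}}
\qquad\text{and}\qquad
\vcenter{\xymatrix{4\ar[r]\ar[d] & 1\\ 2 & 3\ar[l]\ar[u]}}
\]
where a set is open if it contains the source of every arrow that ends in it.
The invariant is strongly complete over $\PS$, while over $\CSP$ this fails even for Cuntz--Krieger algebras.

In this note we prove both statements directly.
Notation and the standard results that we need are collected in \S\ref{sec:pre}.
In \S\ref{sec:overview} we state the theorems and compare the proofs with earlier work.

\section{Prerequisites}\label{sec:pre}

Throughout, $X$ is a finite $T_0$-space, and products of $\KK$-classes are written like compositions of maps.

\subsection{$C^*$-algebras over a finite space}
A $C^*$-algebra $\A$ over $X$ comes with ideals $\A(U)$, for $U\subseteq X$ open, such that $U\mapsto\A(U)$ preserves infima and suprema.
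It is \emph{tight} if this map is a bijection onto the ideal lattice.
A locally closed set $Y=U\setminus V$, with $V\subseteq U$ open, determines the subquotient $\A(Y)=\A(U)/\A(V)$.
A \emph{Kirchberg $X$-algebra} is a separable, nuclear, $\Ocal_\infty$-absorbing, tight $C^*$-algebra over $X$.

For $x\in X$, we write $\nb{x}$ for the smallest open set containing $x$ and $\cl{x}$ for the closure of $\{x\}$.
For a $C^*$-algebra $D$, we let $i_xD$ be $D$ placed at $x$, so that $(i_xD)(Y)$ is $D$ if $x\in Y$ and $0$ otherwise.
The quotient map $\A\to i_x\A(\cl{x})$ and the inclusion $i_x\A(\nb{x})\to\A$ are $X$-equivariant.

\subsection{Concrete ideal-related $\K$-theory}
The invariant $\FK(\A)$ consists of the groups $\K_*(\A(Y))$ and the maps in the six-term sequences of the extensions
\[
\A(U)\into\A(Y)\onto\A(Y\setminus U),
\]
for $Y$ locally closed and $U$ open in $Y$.
A homomorphism $\alpha\colon\FK(\A)\to\FK(\B)$ is a family of graded homomorphisms $\alpha_Y$ commuting with these maps.
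In \cite{ARR16} only connected sets are listed.
This gives the same homomorphisms, since $\A(Y)$ is the direct sum over the components of $Y$, and the maps above are matrices whose non-zero entries are composites of the maps listed there.

We say that $\A$ has \emph{vanishing exponential maps} if all the boundary maps $\K_0(\A(Y\setminus U))\to\K_1(\A(U))$ are zero.
Equivalently, the quotient maps above are surjective on $\K_0$; equivalently, the inclusions are injective on $\K_1$.
This holds whenever $\A$ has real rank zero, \cite[Theorem~3.14]{BP91}.

\subsection{The universal coefficient theorem}
Call a $\KK$-class \emph{null} if it induces zero on $\K$-theory.
Let $D$ and $D'$ be separable $C^*$-algebras in the bootstrap class.
The UCT of \cite{RS87} says that every graded homomorphism $\K_*(D)\to\K_*(D')$ lifts to $\KK_0(D,D')$, and that the null classes in $\KK_n(D,D')$ form the group
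\[
\Ext(\K_0(D),\K_{n+1}(D'))\oplus\Ext(\K_1(D),\K_n(D')).
\]
This identification is natural: composing a null class with any class $f$ amounts to pulling it back, or pushing it forward, along $\K_*(f)$.

\subsection{Ideal-related $\KK$-theory}\label{subsec:KK}
We use the following facts.
The first three are general properties of $\KK(X)$ and its bootstrap class $\Boot(X)$, from \cite{MN09}.

\begin{enumerate}
\item[(a)] The category $\KK(X)$ is triangulated, and an extension over $X$ with an equivariant completely positive contractive section gives an exact triangle.
The functors $i_x$ and $\A\mapsto\A(Y)$ descend to exact functors between $\KK$ and $\KK(X)$, and $\FK$ is a functor on $\KK(X)$; see \cite[\S3]{MN09}.
\item[(b)] Evaluation at $\nb{x}$ is an isomorphism $\KK_*(X;i_xD,\B)\cong\KK_*(D,\B(\nb{x}))$; see \cite[Proposition~3.13]{MN09}.
\item[(c)] A separable, nuclear $\A$ lies in $\Boot(X)$ if and only if every $\A(x)$, and hence every $\A(Y)$, lies in the bootstrap class.
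A $\KK(X)$-class between objects of $\Boot(X)$ is invertible if it induces isomorphisms on $\K_*(\A(x))$ for all $x\in X$; see \cite[\S4]{MN09}.
\item[(d)] An invertible $\KK(X)$-class between Kirchberg $X$-algebras is induced by an $X$-equivariant isomorphism if both algebras are stable, or if both are unital and the class preserves $[1]\in\K_0$.
This is Kirchberg's theorem; see \cite{Kir00} and \cite[Theorem~G]{Gab24}.
\end{enumerate}

\section{Overview of results}\label{sec:overview}

The case of one non-trivial ideal goes back to M.~R\o rdam, \cite{Ror97}, and A.~Bonkat, \cite{Bon02}.
R.~Meyer and R.~Nest, \cite{MN12}, and R.~Bentmann and M.~K\"ohler, \cite{BK11}, treated the accordion spaces, that is, those whose graph is a path when orientations are ignored.
They showed that over disjoint unions of such spaces, isomorphisms of $\FK$ between objects of $\Boot(X)$ lift to $\KK(X)$-equivalences, and that this fails over all other spaces.
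N.~Hashimoto has recently given another proof for accordion spaces, \cite{Has26}.

Six spaces with at most four points are not such unions: two stars, two Y-shaped spaces, $\CSP$ and $\PS$.
For real rank zero, the first four were handled in \cite{ARR12}, and the pseudo-circle in \cite{ARR16}.
The combined result is the following.

\begin{theorem}[{\cite[Theorem~3.1]{ARR16}}]\label{thm:four}
Suppose that $X$ has at most four points and is not homeomorphic to $\CSP$.
Let $\A$ and $\B$ be Kirchberg $X$-algebras in $\Boot(X)$ of real rank zero, and let $\alpha\colon\FK(\A)\to\FK(\B)$ be an isomorphism.
Then $\alpha$ is induced by an $X$-equivariant isomorphism $\A\to\B$ in each of the following cases:
\begin{enumerate}
\item $\A$ and $\B$ are stable;
\item $\A$ and $\B$ are unital, and $\alpha_X[1_\A]=[1_\B]$.
\end{enumerate}
Real rank zero is not needed when $X$ is a disjoint union of accordion spaces.
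\end{theorem}

What \cite{ARR16} adds to the earlier work is the case $X=\PS$.
The proof there regards $M=\FK(\A)$ as a module over the ring of natural transformations, whose structure must be known.
It shows, by eight successive reductions and a projective resolution, that the odd part of $\Ext^2(M,M)$ vanishes.
It then appeals to Bentmann's bound on projective dimensions, \cite{Ben13}, and to the obstruction theory of Bentmann and Meyer, \cite{BM17}.
We use none of this, and we obtain more.

\begin{theorem}[Corollary~\ref{cor:class}]\label{thm:main}
Statements \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:four} hold for every finite $T_0$-space $X$ in which each point is open or closed.
\end{theorem}

This covers the pseudo-circle and the two stars.
The remaining cases of Theorem~\ref{thm:four} predate \cite{ARR16} and are quoted here, as they are there.
For unions of accordion spaces they follow from the lifting result above and \S\ref{subsec:KK}(d).
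For the two Y-shaped spaces, statements (1) and (2) are the cases $X_2$ and $X_5$ of \cite[Theorem~1.1]{ARR12}.

The idea of the proof is as follows.
At each closed point we choose a $\KK$-lift of $\alpha$ by looking only at the smallest neighbourhood of the point.
At each open point we choose one by looking only at its closure.
These choices are made independently, yet real rank zero forces them to be compatible: the defect has two $\Ext$-components, and each passes through an exponential map.
The lifts therefore glue, and one correction term per point makes the result induce exactly $\alpha$.

The diamond space has to be excluded, even for Cuntz--Krieger algebras.

\begin{theorem}[{\cite[Theorem~3.5]{ARR16}, Proposition~\ref{prop:diamond}}]\label{thm:diamond}
There are a purely infinite Cuntz--Krieger algebra $\A$, tight over $\CSP$, and an automorphism of $\K_\CSP(\A)$ that is not induced by any equivariant automorphism of $\A\otimes\mathbb{K}$.
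\end{theorem}

In \cite{ARR16} the algebra is obtained from a range theorem and a classification theorem, and the obstruction from a refined invariant.
We keep the shape of the automorphism in \cite[Lemma~4.1]{ARR16}, but define it on an explicit algebra and detect it with coefficients in $\Z/2$.
For earlier uses of coefficients in the ideal-related setting, see \cite{ERR12}.

Other ingredients also have precedents.
Lemma~\ref{lem:one} is known from the one-ideal theory of \cite{Ror97,Bon02}; we include a proof from the ordinary UCT.
The ideals $\A(\nb{x})$ are the basis of the invariants in \cite{Ben14,BM17}, and the $\K_0$-half of Lemma~\ref{lem:detect} is close to \cite[Lemma~3.9]{ABK14}.
Real rank zero is used to treat the two degrees in dual ways already in \cite[\S3]{ARR12}.
The modules $\FK(i_xD)$, through which our correction terms factor, are the ones used in the reductions of \cite[\S6]{ARR16}.

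\section{A counterexample for $\CSP$}\label{sec:diamond}

Let $\A$ be the $C^*$-algebra of the graph with vertices $v_1,w_1,v_2,w_2,v_3,w_3,v_4$, in this order, and adjacency matrix $1+D$, where
\[
D=\begin{pmatrix}
1&1&0&0&0&0&0\\
1&1&1&1&1&1&0\\
0&0&2&2&0&0&0\\
0&0&2&2&0&0&1\\
0&0&0&0&2&2&0\\
0&0&0&0&2&2&1\\
0&0&0&0&0&0&2
\end{pmatrix}.
\]
Every vertex has at least two loops, so $\A$ is a purely infinite Cuntz--Krieger algebra of real rank zero, and its ideals correspond to the hereditary sets of vertices.
For $Y\subseteq\CSP$, let $V_Y$ be the set of vertices with index in $Y$, and let $D_Y$ be the corresponding corner of $D$.
The hereditary sets are the sets $V_U$ with $U$ open, so $\A$ is tight over $\CSP$.
We abbreviate $\{1,2\}$ to $12$, and so on.

The crossed product of $\A(Y)$ by the gauge action is an AF algebra whose $\K_0$-group is the inductive limit of $\Z^{V_Y}$ under $1+D_Y$, naturally in $Y$; see \cite[\S3]{RS04} and \cite{CET12}.
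Since $\K_0(\Ocal_3)=\Z/2$ and $\K_1(\Ocal_3)=0$, the Pimsner--Voiculescu sequence of the dual action gives
\begin{align*}
\K_1(\A(Y))&=\{\xi\in\Z^{V_Y}:\xi D_Y=0\},\\
\K_1(\A(Y)\otimes\Ocal_3)&=\{\xi\in(\Z/2)^{V_Y}:\xi D_Y=0\}.
\end{align*}
Here inclusions of ideals extend vectors by zero, quotient maps delete coordinates, and the map $\rho$ induced by $a\mapsto a\otimes1$ is reduction modulo $2$.
Two elements of $\K_1(\A)$ are
\[
z=(-2,2,-1,0,-1,0,0)\qquad\text{and}\qquad u=(0,0,-1,1,1,-1,0).
\]

\begin{proposition}\label{prop:diamond}
Some automorphism of $\K_\CSP(\A)$ sends $z$ to $z+u$, but no equivariant automorphism of $\A\otimes\mathbb{K}$ does.
\end{proposition}

\begin{proof}
The locally closed sets containing $1$ are the closed sets $1$, $12$, $13$, $123$ and $1234$.
For such a set $Y$, let $u_Y$ be the image of $u$ in $\K_1(\A(Y))$, and note that $u_{\{1\}}=0$.
Suppose that $Y$ also contains some $k\in\{2,3\}$, and let $\xi\in\K_1(\A(Y))$.
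The $v_k$-coordinate of $\xi D_Y=0$ reads $\xi(w_1)+2\xi(v_k)+2\xi(w_k)=0$, so $\xi(w_1)$ is even.
We may therefore define
\[
\gamma_Y(\xi)=\tfrac12\,\xi(w_1)\,u_Y\qquad\text{on }\K_1(\A(Y)),\quad Y\in\{12,13,123,1234\}.
\]
Let $\gamma$ be zero on all other groups of $\K_\CSP(\A)$.

Then $\gamma$ commutes with inclusions, as no proper open subset of these four sets contains $1$.
It commutes with quotient maps, which preserve $\xi(w_1)$ and the elements $u_Y$.
It commutes with boundary maps, since the exponential maps vanish and each $u_Y$, coming from $\K_1(\A)$, has zero boundary.
As $u(w_1)=0$, we have $\gamma^2=0$.
Thus $\id+\gamma$ is an automorphism, and it sends $z$ to $z+u$.

Let $H\subseteq\K_1(\A\otimes\Ocal_3)$ be the sum of the images of $\K_1(\A(24)\otimes\Ocal_3)$ and $\K_1(\A(34)\otimes\Ocal_3)$.
Equivariant automorphisms of $\A\otimes\mathbb{K}$ preserve $H$ and commute with $\rho$.
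Reading $D_{24}$ and $D_{34}$ modulo $2$, we see that $H$ is spanned by $v_2$, $v_3$ and $v_4$.
So $\rho(z)=v_2+v_3$ lies in $H$, while $\rho(z+u)=w_2+w_3$ does not.
\end{proof}

\section{Preliminary homological algebra}\label{sec:hom}

We need one lemma about ordinary $\KK$-theory.

\begin{lemma}[cf.\ \cite{Ror97,Bon02}]\label{lem:one}
Let $I\into E\onto Q$ and $I'\into E'\onto Q'$ be extensions of separable, nuclear $C^*$-algebras in the bootstrap class, with classes $\tau\in\KK_1(Q,I)$ and $\tau'\in\KK_1(Q',I')$.
Let $(a,b,c)$ be a homomorphism between their six-term sequences.
Then $a$ and $c$ have lifts $\hat a\in\KK_0(I,I')$ and $\hat c\in\KK_0(Q,Q')$ with $\hat a\tau=\tau'\hat c$.
\end{lemma}

\begin{proof}
Let $G\subseteq\K_*(Q)$ be the kernel of $\K_*(\tau)$, and choose a resolution $F_1\into F_0\onto G$ by countable free graded groups.
By exactness, $F_0\to G$ lifts to a map $f_0\colon F_0\to\K_*(E)$, and $f_0|_{F_1}$ lifts to a map $f_1\colon F_1\to\K_*(I)$.
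Realize each $F_n$ as a direct sum of copies of $\mathbb{C}$ and $C_0(\mathbb{R})$, so that $\KK$-classes out of $F_n$ are the same as homomorphisms on $\K$-theory.
Complete the inclusion to an exact triangle
\[
F_1\longrightarrow F_0\longrightarrow N\xrightarrow{\ \sigma\ }F_1[1];
\]
then $\K_*(N)=G$.
The pairs $(f_1,f_0)$ and $(af_1,bf_0)$ extend to morphisms from this triangle to the triangles of the two extensions.
Their third components $m\colon N\to Q$ and $m'\colon N\to Q'$ induce the inclusion of $G$ and $c|_G$, respectively, and satisfy $\tau m=f_1\sigma$ and $\tau'm'=(af_1)\sigma$.
Hence $\hat a\tau m=\tau'm'$ for every lift $\hat a$ of $a$.

Start with arbitrary lifts $\hat a$ and $\hat c$.
For every abelian group $M$, the functor $\Ext(-,M)$ is right exact, so we have an exact sequence
\[
\Ext(\K_{*+1}(I),M)\xrightarrow{\ \tau^*\ }\Ext(\K_*(Q),M)\xrightarrow{\ m^*\ }\Ext(G,M)\longrightarrow0.
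\]
The class $\hat cm-m'$ is null and $m^*$ is onto, so after changing $\hat c$ by a null class we have $\hat cm=m'$.
Now $\hat a\tau-\tau'\hat c$ is null and lies in the kernel of $m^*$.
It therefore equals $\chi\tau$ for a null class $\chi\in\KK_0(I,I')$, and we replace $\hat a$ by $\hat a-\chi$.
\end{proof}

\section{Real rank zero algebras over the pseudo-circle and related spaces}\label{sec:main}

In this section, each point of $X$ is open or closed, and $\A$ and $\B$ are separable, nuclear $C^*$-algebras in $\Boot(X)$ with vanishing exponential maps.
Let $O$ be the set of open points and let $C=X\setminus O$.
Both are discrete subspaces; for $\PS$ they are $\{3,4\}$ and $\{1,2\}$.
The letter $j$ always denotes a point of $O$, and $k$ a point of $C$.
We write $j\to k$ if $j\in\nb{k}$, or equivalently $k\in\cl{j}$.
Thus we have extensions
\begin{equation}\label{eq:local}
\bigoplus_{j:\,j\to k}\A(j)\into\A(\nb{k})\onto\A(k)
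\qquad\text{and}\qquad
\A(j)\into\A(\cl{j})\onto\bigoplus_{k:\,j\to k}\A(k),
\end{equation}
and likewise for $\B$.

We first lift a homomorphism correctly at the points.

\begin{lemma}\label{lem:glue}
For every homomorphism $\alpha\colon\FK(\A)\to\FK(\B)$ there is a class $\phi\in\KK_0(X;\A,\B)$ that induces $\alpha_x$ on $\K_*(\A(x))$ for all $x\in X$.
\end{lemma}

\begin{proof}
For $j\to k$, let $\tau_{jk}\in\KK_1(\A(k),\A(j))$ be the class of the extension $\A(\{j,k\})$, and define $\tau'_{jk}$ in the same way for $\B$.
By naturality, the classes of the extensions \eqref{eq:local} are the column $\tau_{\bullet k}$ and the row $\tau_{j\bullet}$.
Apply Lemma~\ref{lem:one} to each of these extensions separately.
We get a lift $\phi_x$ of $\alpha_x$ for every $x\in X$, together with lifts $\psi_k$ of $\bigoplus_j\alpha_j$ and $\psi_j$ of $\bigoplus_k\alpha_k$, the sums being as in \eqref{eq:local}, such that
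\[
\psi_k\tau_{\bullet k}=\tau'_{\bullet k}\phi_k
\qquad\text{and}\qquad
\phi_j\tau_{j\bullet}=\tau'_{j\bullet}\psi_j.
\]
We claim that the defects $d_{jk}=\phi_j\tau_{jk}-\tau'_{jk}\phi_k$ are all zero.
Their columns and rows are
\[
d_{\bullet k}=\Bigl(\bigoplus_j\phi_j-\psi_k\Bigr)\tau_{\bullet k}
\qquad\text{and}\qquad
d_{j\bullet}=\tau'_{j\bullet}\Bigl(\psi_j-\bigoplus_k\phi_k\Bigr),
\]
and the classes in parentheses are null.
So $d_{jk}$ is null, that is,
\[
d_{jk}\in\Ext\bigl(\K_0(\A(k)),\K_0(\B(j))\bigr)\oplus\Ext\bigl(\K_1(\A(k)),\K_1(\B(j))\bigr).
\]
By the first formula, its first component is a pullback along the exponential map of $\tau_{\bullet k}$.
By the second formula, its second component is a pushforward along the exponential map of $\tau'_{j\bullet}$.
Both maps vanish, which proves the claim.

Put $I_\A=\bigoplus_{j\in O}i_j\A(j)$ and $Q_\A=\bigoplus_{k\in C}i_k\A(k)$.
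The extension $I_\A\into\A\onto Q_\A$ has an equivariant completely positive contractive section.\footnote{Lift strictly positive elements of the algebras $\A(k)$ to mutually orthogonal positive elements $h_k\in\A$. The closure of $h_k\A(\nb{k})h_k$ maps onto $\A(k)$, and this map has a completely positive contractive section by the Choi--Effros theorem, \cite{CE76}. Take the sum of these sections.}
It thus gives an exact triangle in $\KK(X)$, and so does its analogue for $\B$.
With $\phi_O=\bigoplus_j i_j\phi_j$ and $\phi_C=\bigoplus_k i_k\phi_k$, consider the diagram
\[
\xymatrix{
I_\A\ar[r]\ar[d]_{\phi_O} & \A\ar[r]\ar@{-->}[d]_{\phi} & Q_\A\ar[r]^-{\tau}\ar[d]_{\phi_C} & I_\A[1]\ar[d]^{\phi_O[1]}\\
I_\B\ar[r] & \B\ar[r] & Q_\B\ar[r]^-{\tau'} & I_\B[1].
}
\]
By \S\ref{subsec:KK}(b), evaluation at the sets $\nb{k}$ identifies $\KK_1(X;Q_\A,I_\B)$ with the sum of the groups $\KK_1(\A(k),\B(j))$ over all pairs $j\to k$.
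It sends $\phi_O\tau-\tau'\phi_C$ to $(d_{jk})=0$.
So the right-hand square commutes, and the axioms of a triangulated category provide a class $\phi$ completing the diagram.
Evaluating the diagram at a point $x$ shows that $\phi$ restricts to $\phi_x$.
\end{proof}

To correct $\phi$ on the other subquotients, it is enough to control two groups per point.

\begin{lemma}\label{lem:detect}
A homomorphism $\FK(\A)\to\FK(\B)$ is zero if it vanishes on $\K_0(\A(\nb{x}))$ and on $\K_1(\A(\cl{x}))$ for all $x\in X$.
\end{lemma}

\begin{proof}
Let $Y$ be locally closed.
For $x\in Y$, the natural maps
\[
\A(\nb{x})\onto\A(\nb{x}\cap Y)\into\A(Y)\onto\A(Y\cap\cl{x})\into\A(\cl{x})
\]
induce maps that belong to $\FK(\A)$, and likewise for $\B$.
So it suffices to show that $\K_0(\A(Y))$ is generated by the images of the groups $\K_0(\A(\nb{x}))$, and that $\K_1(\B(Y))$ embeds into $\bigoplus_{x\in Y}\K_1(\B(\cl{x}))$.
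We use the exact sequence
\[
\bigoplus_{j\in Y\cap O}\K_*(\A(j))\longrightarrow\K_*(\A(Y))\longrightarrow\bigoplus_{k\in Y\cap C}\K_*(\A(k))
\]
and its analogue for $\B$.
The first assertion holds because $\nb{j}=\{j\}$ and each map $\K_0(\A(\nb{k}))\to\K_0(\A(k))$ is surjective.
The second holds because $\cl{k}=\{k\}$ and each map $\K_1(\B(j))\to\K_1(\B(\cl{j}))$ is injective.
\end{proof}

\begin{lemma}\label{lem:correct}
A homomorphism $\gamma\colon\FK(\A)\to\FK(\B)$ with $\gamma_x=0$ for all $x\in X$ is induced by a class in $\KK_0(X;\A,\B)$.
\end{lemma}

\begin{proof}
Consider the extensions \eqref{eq:local}.
On $\K_0(\A(\nb{k}))$, the map $\gamma$ kills the image of $\bigoplus_j\K_0(\A(j))$, which is the kernel of the surjection onto $\K_0(\A(k))$.
So it factors through a map
\[
g_k\colon\K_0(\A(k))\to\K_0(\B(\nb{k})).
\]
On $\K_1(\A(\cl{j}))$, the map $\gamma$ takes values in the kernel of $\K_1(\B(\cl{j}))\to\bigoplus_k\K_1(\B(k))$, which is the embedded copy of $\K_1(\B(j))$.
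So it factors through a map
\[
g_j\colon\K_1(\A(\cl{j}))\to\K_1(\B(j)).
\]
Extend each $g_x$ by zero in the other degree, and lift it to $\hat g_x\in\KK_0(\A(\cl{x}),\B(\nb{x}))$ by the UCT.
Let $\eta_x\in\KK_0(X;\A,\B)$ be the composite
\[
\A\longrightarrow i_x\A(\cl{x})\xrightarrow{\ i_x\hat g_x\ }i_x\B(\nb{x})\longrightarrow\B.
\]
It induces zero on $\K_*(\A(Y))$ whenever $x\notin Y$.
Hence $\eta_k$ agrees with $\gamma$ on $\K_0(\A(\nb{k}))$, and it vanishes on $\K_0(\A(\nb{x}))$ for $x\neq k$ and on all $\K_1$-groups.
Similarly, $\eta_j$ agrees with $\gamma$ on $\K_1(\A(\cl{j}))$, and it vanishes on $\K_1(\A(\cl{x}))$ for $x\neq j$ and on all $\K_0$-groups.
Since $\gamma$ is zero on $\K_0(\A(j))$ and $\K_1(\A(k))$, Lemma~\ref{lem:detect} shows that $\gamma-\FK(\sum_x\eta_x)=0$.
\end{proof}

\begin{proposition}\label{prop:lift}
Every homomorphism $\alpha\colon\FK(\A)\to\FK(\B)$ is induced by a class in $\KK_0(X;\A,\B)$.
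If $\alpha$ is an isomorphism, then this class is invertible.
\end{proposition}

\begin{proof}
Take $\phi$ from Lemma~\ref{lem:glue}, and add to it the class that Lemma~\ref{lem:correct} provides for $\alpha-\FK(\phi)$.
Invertibility follows from \S\ref{subsec:KK}(c).
\end{proof}

\begin{remark}
Every object of $\Boot(X)$ is $\KK(X)$-equivalent to a nuclear one, \cite[\S5]{MN09}, and the vanishing of exponential maps depends only on $\FK$.
So nuclearity can be omitted from Proposition~\ref{prop:lift}, which recovers \cite[Corollary~6.9]{ARR16} as well.
\end{remark}

\begin{corollary}\label{cor:class}
Let each point of $X$ be open or closed, as is the case for $X=\PS$.
Let $\A$ and $\B$ be Kirchberg $X$-algebras in $\Boot(X)$ of real rank zero, and let $\alpha\colon\FK(\A)\to\FK(\B)$ be an isomorphism.
If $\A$ and $\B$ are stable, or if they are unital and $\alpha_X[1_\A]=[1_\B]$, then $\alpha$ is induced by an $X$-equivariant isomorphism $\A\to\B$.
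\end{corollary}

\begin{proof}
Both algebras have vanishing exponential maps.
By Proposition~\ref{prop:lift}, $\alpha$ lifts to a $\KK(X)$-equivalence, and \S\ref{subsec:KK}(d) applies.
\end{proof}

\end{document}
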